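\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Map}{\mathcal{M}}
\newcommand{\Jun}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title{Infinitely Many Regular Leonardo Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A regular Leonardo polyhedron is a closed surface of genus at least
  two that is embedded in $\R^3$ with convex faces, realizes a regular
  map, and has the rotation group or the full symmetry group of a
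  Platonic solid.  Only a few examples were known, and it was an open
  problem whether their number is finite.  We show that it is not.
  For every finite rotation group~$G$, including the icosahedral
  group, there are infinitely many regular maps of type $\{6,4\}$ that
  can be realized with convex faces and with symmetry group
  exactly~$G$.

  Reflections are far more restrictive: the only such polyhedra with
  the full symmetry group of a Platonic solid are the realizations of
  four regular skew polyhedra of Coxeter.
\end{abstract}

\section{Introduction}

A map on a closed surface is \emph{regular} if its automorphism group
is transitive on flags, that is, on the incident triples of a vertex,
an edge, and a face.  The boundaries of the Platonic solids are
regular maps on the sphere.  Regular maps of higher genus are
plentiful, but few of them are known to be realizable in $\R^3$ with
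flat faces and without self-intersections.  Even fewer are known to
have a realization that is as symmetric as a Platonic solid.  This
paper is about such realizations.

\subparagraph{Our model.}

A \emph{polyhedron} is a finite set of strictly convex polygons
in~$\R^3$, its \emph{faces}, such that
\begin{itemize}
\item two faces are disjoint or intersect in a common vertex or a
  common edge;
\item the union of the faces is a closed connected surface;
\item two faces with a common edge are not coplanar.
\end{itemize}
A polyhedron \emph{realizes} the map formed by its vertices, edges,
and faces, and it is \emph{combinatorially regular} if this map is
regular.  It has \emph{type} $\{p,q\}$ if all faces are $p$-gons and
all vertices have degree~$q$.  Its \emph{symmetry group} consists of
the isometries of $\R^3$ that preserve it.  Following G\'evay and
Wills~\cite{GW13}, a \emph{regular Leonardo polyhedron} is a
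combinatorially regular polyhedron of genus at least two whose
symmetry group is the rotation group or the full symmetry group of a
Platonic solid.  We count polyhedra up to isomorphism of their maps.

\subparagraph{Realizations of regular maps.}

Not every triangulation of an orientable surface can be
realized~\cite{BG00}, and most realizations of regular maps have been
found one at a time.  Examples are Klein's map~\cite{SW85}, Dyck's
map~\cite{Bok89,Bre87}, and the Hurwitz map of genus~7~\cite{BC18}.
Recently, Bokowski and H.~\cite{BH25} used numerical optimization to
find further embeddings of triangular regular maps of genus at
most~14.

There are also infinite series.  McMullen, Schulz, and
Wills~\cite{MSW83} constructed polyhedra of the types $\{p,4\}$ and
$\{4,p\}$ for all $p\ge4$, and McMullen, Schulte, and
Wills~\cite{MSW88} identified two series of regular maps of Coxeter
among them.  R\"orig and Ziegler~\cite{RZ11} obtained these series by
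projecting wedge products of polytopes.  In both series, the type
grows with the genus.

\subparagraph{Leonardo polyhedra.}

G\'evay and Wills~\cite{GW13} list six regular Leonardo polyhedra.
Four of them, due to Schulte and Wills~\cite{SW86}, realize Coxeter's
regular skew polyhedra $\{4,6\,|\,3\}$, $\{6,4\,|\,3\}$,
$\{4,8\,|\,3\}$, and $\{8,4\,|\,3\}$~\cite{Cox37} with full
tetrahedral or octahedral symmetry.  The other two realize Klein's map
with tetrahedral rotation symmetry~\cite{SW85} and the Fricke--Klein
map with octahedral rotation symmetry~\cite{Gru99,GSW14}.  G\'evay and
Wills obtained infinite series by giving up regularity and asking only
for a type $\{p,q\}$.  Whether there are finitely or infinitely many
\emph{regular} Leonardo polyhedra remained open; see Bokowski and
Wills~\cite{BW22}.  To our knowledge, no example with icosahedral
symmetry was known.  For the related class of polyhedra of genus at
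least two with a vertex-transitive symmetry group, G\'evay, Schulte,
and Wills~\cite{GSW14} proved finiteness.

\subparagraph{Contribution and organization.}

We prove that every finite subgroup of $\SO$ is the symmetry group of
infinitely many combinatorially regular polyhedra of type $\{6,4\}$
(Theorem~\ref{thm:main}).  Hence there are infinitely many regular
Leonardo polyhedra for each of the three Platonic rotation groups.
Even without a symmetry requirement, we are not aware of an earlier
infinite family of combinatorially regular polyhedra of genus at least
two and of one fixed type.

Our maps decompose into four-sided tubes that meet in junctions of
bounded size; see Section~\ref{sec:maps}.  In
Section~\ref{sec:junction} we realize a single junction and deform it
so that its tubes can be steered independently.  In
Section~\ref{sec:rotation} we place tiny junctions at generic points
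and connect them by long thin tubes.  The symmetry arises by letting
the junctions turn slowly from one to the next.  In
Section~\ref{sec:reflection} we complete the picture by showing that
the full Platonic groups admit no maps beyond the four known ones
(Proposition~\ref{prop:reflection}).

\section{A Family of Regular Maps}
\label{sec:maps}

The group
\[
  \Delta=\langle s_0,s_1,s_2 \mid s_0^2,\ s_1^2,\ s_2^2,\
  (s_0s_1)^5,\ (s_0s_2)^5,\ (s_1s_2)^5\rangle
\]
acts on the hyperbolic plane $\HH$ as the reflection group of a
triangle with all angles equal to~$\pi/5$.  Let $\Delta^+$ be the
subgroup of words of even length, and let $\Lambda$ be the commutator
subgroup of~$\Delta^+$.  Let $\hat\Delta=\Delta\rtimes S_3$, where
$S_3$ permutes the generators.  Then $\Lambda$ is normal
in~$\hat\Delta$.

We let $\Delta$ act from the right on $\Z_5\times\Z_5\times\{\pm1\}$
by
\[
  (i,i',\eps)s_0=(i,i',-\eps),\quad
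  (i,i',\eps)s_1=(i+\eps,i',-\eps),\quad
  (i,i',\eps)s_2=(i,i'+\eps,-\eps).
\]
The group $\Delta^+$ is generated by two elements of order~5, and it
acts on the triples with $\eps=+1$ as the group of all 25
translations.  Hence the stabilizer of $(0,0,+1)$ is~$\Lambda$.  The
rotations $s_as_b$ act as translations of order~5, so $\Lambda$ is
torsion-free.  Thus $\Lambda\backslash\HH$ is a closed orientable
surface.  It has 50 triangles, 75 edges, and 15 vertices, so its genus
is~6.

We call a finite group $K=\Delta/N$ \emph{admissible} if $N\le\Lambda$
and $N$ is normal in~$\hat\Delta$.  Each $g\in K$ then has a
\emph{label}
\[
  (i_1(g),i_2(g),\eps(g))=(0,0,+1)g,
\]
which does not change under left multiplication by~$\Lambda/N$.

For admissible $K$, we define a map $\Map(K)$ as follows.  Consider
the six generators
\[
  \sigma_1,\dots,\sigma_6\;=\;
  (s_0,1),\ (1,s_1),\ (s_1,1),\ (1,s_0),\ (s_2,1),\ (1,s_2)
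\]
of $K\times K$.  Take one copy of a hexagon with sides $1,\dots,6$ for
each $f\in K\times K$, and glue the copies $f$ and $f\sigma_n$ along
side~$n$ by the identity.

\begin{proposition}\label{prop:regular}
  For every admissible group $K$, the map $\Map(K)$ is regular and
  orientable.  It has type $\{6,4\}$ and genus $1+|K|^2/4$.
\end{proposition}

\begin{proof}
  Cyclically consecutive generators are distinct commuting
  involutions, so every vertex has degree~4.  Left multiplication is
  transitive on the faces.  A symmetry of the hexagon preserves the
  partition into odd and even sides.  Every permutation of
  $s_0,s_1,s_2$ extends to an automorphism of~$K$, and we may also
  swap the two factors.  So each symmetry of the hexagon permutes the
  $\sigma_n$ by an automorphism of $K\times K$, and hence extends to
  an automorphism of $\Map(K)$ that fixes the face $(1,1)$.  This
  proves regularity.  Adjacent faces $(g,g')$ differ in the sign
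  $\eps(g)\eps(g')$, so the map is orientable.  Its Euler
  characteristic is $(3/2-3+1)|K|^2$.
\end{proof}

A \emph{tube} is a left coset of $\langle s_0\rangle\times\langle
s_0\rangle$.  It consists of four faces, which are glued along the
sides 1 and~4; we call these edges \emph{long}.  For $a\in\{1,2\}$, a
\emph{node of kind}~$a$ is a left coset of $\langle
s_0,s_a\rangle\times\langle s_0,s_a\rangle$.  It consists of 100
faces, which form 25 tubes.  Every tube lies in one node of each kind,
and we say that it \emph{joins} these two nodes.  We assign the three
vertices of a face on its sides 2 and~3 to its node of kind~1, and the
three vertices on its sides 5 and~6 to its node of kind~2.  The four
faces at a vertex all assign it to the same node.

Let $I=\Z_5\times\{\pm1\}$.  For $k=(i,\eps)\in I$, put
$\bar k=(i,-\eps)$ and $k^*=(i+\eps,-\eps)$.  In a node $\nu$ of
kind~$a$, we give the face $(g,g')$ the \emph{local name}
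\[
  (k,l)=\bigl((i_a(g),\eps(g)),\,(i_a(g'),\eps(g'))\bigr).
\]
This is a bijection between $\nu$ and $I\times I$.  Throughout, we
write $k=(i,\eps)$ and $l=(j,\eta)$.  Four consecutive sides of the
face $(k,l)$ contain a vertex of~$\nu$.  The neighbors across these
sides are, in this order,
\begin{equation}\label{eq:neighbors}
  (\bar k,l),\qquad (k,l^*),\qquad (k^*,l),\qquad (k,\bar l).
\end{equation}
The tubes of $\nu$ are indexed by the pairs $(i,j)$.  The pair
$(i_\nu,j_\nu)=(i_{3-a}(g),i_{3-a}(g'))$ is the same for all faces
of~$\nu$.  Tube $(i,j)$ of $\nu$ joins it to a node $\nu'$ with
$(i_{\nu'},j_{\nu'})=(i,j)$, and there it has the index
$(i_\nu,j_\nu)$.  In particular, no two tubes join the same pair of
nodes.

\section{Junctions}
\label{sec:junction}

We first realize the faces of a single node, with the long edges
extended to rays.  We use coordinates $(u,x,z)$ in~$\R^3$.  Whenever
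an element of $\Z_5$ occurs as a real number, we take its
representative in $\{1,\dots,5\}$.

\subsection{An Explicit Junction}

The following construction is a variant of the method of McMullen,
Schulz, and Wills~\cite{MSW83}, who glue copies of a surface along
planar cuts.  We apply it twice, each time with a ring of ten copies.

Let $\theta_k=-1/2$ if $k\in\{(1,-1),(5,+1)\}$, and let $\theta_k=2$
otherwise.  Note that $\theta_{k^*}=\theta_k$.  Fix $c\ge0$, and put
$\tau_l=c+2j-\eta>0$.  For $k,l\in I$, the face $F_{kl}$ consists of
the points $(u,x,z)$ with
\begin{equation}\label{eq:face}
  z=i(1-u)+\eps y,\qquad x=cy+j(2y-u)+\eta(1-y),
\end{equation}
where the parameters $(u,y)$ satisfy
\begin{equation}\label{eq:domain}
  0\le y\le1,\qquad \theta_k\,y\le 1-u,\qquad \theta_l\,(1-y)\le 2y-u.
\end{equation}
The \emph{junction} $\Jun_c$ is the set of these 100 faces.  The plane
of $F_{kl}$ has the equation $X_l-Y_k=0$, where
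\[
  X_l=(x+ju-\eta)/\tau_l \qquad\text{and}\qquad
  Y_k=\eps\,(z-i(1-u)).
\]

\begin{lemma}\label{lem:junction}
  Each $F_{kl}$ is an unbounded strictly convex polygon with three
  vertices.  It shares its four sides with the faces listed
  in~\eqref{eq:neighbors}, in this order, and is coplanar with none of
  them.  It meets each of the faces $(\bar k,l^*)$, $(k^*,l^*)$, and
  $(k^*,\bar l)$ in a vertex, and it is disjoint from all other faces.
\end{lemma}

\begin{proof}
  The last two inequalities in~\eqref{eq:domain} are upper bounds
  on~$u$.  For $y=0$ they are $u\le1$ and $u\le-\theta_l$, so the
  second one is strictly stronger.  For $y=1$ they are
  $u\le1-\theta_k$ and $u\le2$, so the first one is strictly stronger.
  Hence the domain is a half-strip with three vertices, whose sides
  lie, in this order, on the lines
  \begin{equation}\label{eq:sides}
    y=0,\qquad \theta_l(1-y)=2y-u,\qquad \theta_k y=1-u,\qquad y=1.
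  \end{equation}

  To find the intersections, fix $\alpha\in\R$.  For each
  $k=(i,\eps)$, consider the interval of all values
  $i\alpha+\eps\beta$ with $\beta\ge0$ and $\theta_k\beta\le\alpha$.
  If $\alpha>0$, the ten intervals are
  \[
    (-\infty,\alpha],\ [\alpha,\tfrac32\alpha],\
    [\tfrac32\alpha,2\alpha],\ \dots,\ [\tfrac92\alpha,5\alpha],\
    [5\alpha,\infty).
  \]
  If $\alpha<0$, only two of them are nonempty, namely
  $(-\infty,3\alpha]$ and $[3\alpha,\infty)$.  If $\alpha=0$, two
  intervals have only the value~0 in common.  So if two indices $k\ne
  k'$ give the same value, then they do so with the same~$\beta$.
  Moreover, unless $\alpha=\beta=0$, this happens exactly if $k'=\bar
  k$ and $\beta=0$, or if $k'=k^*$ and $\theta_k\beta=\alpha$.

  Now consider a common point of $F_{kl}$ and $F_{k'l'}$.  We apply
  this observation first to the $z$-coordinate, with
  $(\alpha,\beta)=(1-u,y)$.  It shows that the point has the same
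  parameter~$y$ in both faces.  Then we apply it to $x-cy$, with
  $(\alpha,\beta)=(2y-u,1-y)$.  The exceptional cases $(u,y)=(1,0)$
  and $(u,y)=(2,1)$ violate~\eqref{eq:domain}.  Hence $k'\in\{k,\bar
  k,k^*\}$ and $l'\in\{l,\bar l,l^*\}$, and the cases $k'=\bar k$,
  $l'=l^*$, $k'=k^*$, and $l'=\bar l$ occur exactly on the four
  lines in~\eqref{eq:sides}, respectively.  This gives the claimed
  intersections.

  Finally, the linear part of $X_l-Y_k$ restricts to $x/\tau_l-\eps z$
  on the plane $u=0$.  Passing to a neighbor changes either $\eps$ or
  the positive number~$\tau_l$.  So neighbors are not coplanar.
\end{proof}

In the halfspace $u\le-2$, the four faces of tube $(i,j)$ form a prism
with direction $(-1,j,i)$.  Its sections with the planes
$u=\mathrm{const}$ are translates of the simple quadrilateral with the
corners
\begin{equation}\label{eq:dart}
  (x,z)=(1,0),\quad (c+2j,1),\quad (-1,0),\quad (c+2j,-1).
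\end{equation}
The face with signs $\eps,\eta$ contributes the side from $(\eta,0)$
to $(c+2j,\eps)$.

The junction has 75 vertices.  We identify each of them with the set
of its four faces:
\begin{align*}
  A_{ij}&=\{(i,+),(i,-)\}\times\{(j,+),(j+1,-)\},\\
  B_{ij}&=\{(i,+),(i+1,-)\}\times\{(j,+),(j,-)\},\\
  C_{ij}&=\{(i,+),(i+1,-)\}\times\{(j,+),(j+1,-)\}.
\end{align*}
Every face has one vertex of each of the three forms.

\subsection{Steering the Tubes}

We want to prescribe the directions of the 100 face planes and then
translate the planes so that they meet in fours as before.  This is a
system of 75 linear equations.  For $\Jun_c$ the system has rank~65
only, so its solutions need not survive a small change of the
directions.  We therefore tilt some of the faces first.

Fix $r\in\Z_5$.  Let $\lambda_{ij}=1$ if $j-i\equiv r$, let
$\mu_{ij}=1$ if $j-i\equiv r+1$, and let both be~0 otherwise.  For
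each face $f=(k,l)$, let $\lambda_f$ and $\mu_f$ be the values that
have the same indices as its $C$-vertex.  Define the affine function
\[
  T_f=\eps\lambda_f\,(Y_k-1)+\eta\mu_f\,Y_k,
\]
and let $n_f(t)$ be the linear part of $X_l-Y_k+tT_f$.  Since $X_l$
and $Y_k$ are constant in the direction $(-1,j,i)$ of the tube of~$f$,
the linear form $n_f(t)$ vanishes on this direction.

\begin{lemma}\label{lem:stable}
  For every sufficiently small $t>0$, there are smooth maps $W_v$ with
  values in~$\R^3$, one for each vertex $v$ of $\Jun_c$, that are
  defined for all families $n=(n_f)$ of linear forms near
  $n(t)=(n_f(t))$ and have the following properties.
  \begin{enumerate}
  \item For every face $f$, the number $n_f(W_v(n))$ is the same for
    the three vertices $v$ of~$f$.
  \item As $t\to0$, the point $W_v(n(t))$ tends to the vertex $v$
    of~$\Jun_c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
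  For $h\in\R^{100}$, consider the planes
  \begin{equation}\label{eq:planes}
    X_l-Y_k+tT_f+h_f=0,\qquad f=(k,l).
  \end{equation}
  At each vertex $v$, select one face and its two neighbors.  By
  Lemma~\ref{lem:junction}, for small $t$ their planes meet in a
  single point $w_v(t,h)$, which is affine in $h$ and smooth in~$t$.
  The faces at $v$ form a product set, with opposite signs in each
  factor.  Hence $\sum_{f\in v}\eps\eta\,(X_l-Y_k)$ vanishes
  identically.  Consequently, the left-hand side
  of~\eqref{eq:planes} for the fourth face, evaluated at $w_v(t,h)$,
  equals up to sign
  \[
    \Omega_v(t,h)=\sum_{f\in v}\eps\eta\,
    \bigl(h_f+t\,T_f(w_v(t,h))\bigr).
  \]
  We write $\Omega(t,h)=D(t)h+\Omega(t,0)$ with a $75\times100$
  matrix~$D(t)$.  Our goal is to show that, for small $t>0$, the
  matrix $D(t)$ has rank~75 and $\Omega(t,\cdot)$ has a zero near~$0$.

  \medskip\noindent\textbf{Step 1:} \emph{The derivative at $t=0$.}
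  Given $e=(e_{ij})\in\R^{25}$, define $h(e)$ by $h_f=e_{ij}$ for
  $f\in C_{ij}$.  The terms of $\sum_{f\in v}\eps\eta h_f$ cancel in
  pairs, so $D(0)h(e)=0$.  Thus $w_v(0,h(e))$ satisfies
  $X_l-Y_k+h_f=0$ for all four faces at~$v$.  We compute
  \[
    \Omega'_v(e)=\frac{\partial\Omega_v}{\partial t}(0,h(e))
    =\sum_{f\in v}\bigl(\eta\lambda_f(Y_k-1)+\eps\mu_fY_k\bigr),
  \]
  where the functions are evaluated at this point.

  At $C_{ij}$, the two functions $Y_k$ have the same value, and
  $\lambda_f$ and $\mu_f$ are constant.  So the sum is~0.

  At $A_{ij}$, the two functions $Y_k$ have the values $y$ and~$-y$,
  where $y-e_{ij}=-y-e_{i-1,j}$.  The $\lambda$-terms cancel, and we
  obtain
  \[
    \Omega'_{A_{ij}}(e)=2(\mu_{ij}+\mu_{i-1,j})\,y
    =(\mu_{ij}+\mu_{i-1,j})(e_{ij}-e_{i-1,j}).
  \]

  At $B_{ij}$, the two functions $Y_k$ have the same value~$y$, and
  $X_{(j,+)}=y-e_{ij}$ and $X_{(j,-)}=y-e_{i,j-1}$.  We have
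  $\tau_{(j,-)}X_{(j,-)}-\tau_{(j,+)}X_{(j,+)}=2$ and
  $\tau_{(j,-)}-\tau_{(j,+)}=2$, which determines~$y$.  The
  $\mu$-terms cancel, and we obtain
  \[
    \Omega'_{B_{ij}}(e)=2(\lambda_{ij}-\lambda_{i,j-1})(y-1)
    =(\lambda_{ij}-\lambda_{i,j-1})
    (\tau_{(j,-)}e_{i,j-1}-\tau_{(j,+)}e_{ij}).
  \]
  In particular, $\Omega'(0)=0$.  Hence $\Omega(t,0)=O(t^2)$ and
  $D'(0)h(e)=\Omega'(e)$.

  \medskip\noindent\textbf{Step 2:} \emph{The image of $D(0)$ and the
    space $D'(0)\ker D(0)$ together span $\R^{75}$.}  Let
  $\omega=(\omega_v)$ be orthogonal to both.  Orthogonality to the
  image of $D(0)$ means that $\omega$ sums to zero over the three
  vertices of each face.  The four faces at $C_{ij}$ contain all four
  combinations of a vertex in $\{A_{ij},A_{i+1,j}\}$ and a vertex in
  $\{B_{ij},B_{i,j+1}\}$.  Therefore there are numbers $\varphi_j$ and
  $\psi_i$ with
  \[
    \omega_{A_{ij}}=\varphi_j,\qquad \omega_{B_{ij}}=\psi_i,\qquad
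    \omega_{C_{ij}}=-\varphi_j-\psi_i.
  \]
  Moreover, $\omega$ is orthogonal to $\Omega'(e)$ for every~$e$.
  Taking the coefficient of $e_{ij}$ gives
  \[
    \varphi_j(\mu_{i-1,j}-\mu_{i+1,j})
    +\psi_i\bigl(\tau_{(j+1,-)}(\lambda_{i,j+1}-\lambda_{ij})
    -\tau_{(j,+)}(\lambda_{ij}-\lambda_{i,j-1})\bigr)=0.
  \]
  For $j-i\equiv r+2$ this reads $-\varphi_j=0$.  For $j-i\equiv r+1$
  it reads $\tau_{(j,+)}\psi_i=0$.  Hence $\omega=0$.

  \medskip\noindent\textbf{Step 3:} \emph{Small positive $t$.}  Let
  $V$ be a complement of $\ker D(0)$.  As $t\to0$, the linear maps
  \[
    V\oplus\ker D(0)\to\R^{75},\qquad
    (h',h'')\mapsto D(t)(h'+h''/t)
  \]
  converge to $(h',h'')\mapsto D(0)h'+D'(0)h''$, which is surjective
  by Step~2.  So for small $t>0$ they are surjective and have
  uniformly bounded right inverses.  Thus $D(t)$ has rank~75, and
  $-\Omega(t,0)$ has a preimage $(h',h'')=O(t^2)$.  Then
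  $h=h'+h''/t=O(t)$ is a zero of $\Omega(t,\cdot)$.

  Fix such a $t$, and consider planes $n_f=d_f$ with $n$ near~$n(t)$.
  The four planes at each vertex have a common point if and only if
  $d=(d_f)$ solves a homogeneous linear system.  Its matrix depends
  smoothly on~$n$, and for $n=n(t)$ it equals $D(t)$ up to the signs
  of the rows.  So it has rank~75 near $n(t)$, and the orthogonal
  projection onto its kernel depends smoothly on~$n$.  We apply this
  projection to the solution just found and let $W_v(n)$ be the
  resulting common point at~$v$.  The first property holds by
  construction.  The second holds because $h=O(t)$.
\end{proof}

\section{Rotation Groups}
\label{sec:rotation}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
  For every finite subgroup $G$ of $\SO$, there are infinitely many
  regular maps of type $\{6,4\}$ that are realized by a polyhedron
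  whose symmetry group is~$G$.
\end{theorem}

The proof has two ingredients.  We first show that $\Map(K)$ can be
realized along any spatial drawing of its nodes and tubes that is
locally close to a fixed model.  Then we find groups $K$ for which
such a drawing can be made invariant under~$G$.

\subsection{Connecting the Junctions}

Let $K$ be admissible.  For a node $\nu$ of kind~$a$, define a point
$b_\nu$ and a linear map $S_\nu$ by
\[
  b_\nu=(2-a,\ j_\nu,\ i_\nu),\qquad
  S_\nu(u,x,z)=\bigl((3-2a)u,\ x+j_\nu u,\ z+i_\nu u\bigr).
\]
The \emph{model} of $\nu$ is the junction $S_\nu\Jun_{2j_\nu}$.  By
Lemma~\ref{lem:junction}, local names identify its faces and vertices
with those of~$\nu$.  Let $w_v^0$ be the position of a vertex $v$ in
the model of its node.  There are only 50 different models,
independently of~$K$.

Suppose that a tube joins $\nu$ and~$\nu'$.  In the model of~$\nu$ it
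has the direction
\[
  S_\nu(-1,j_{\nu'},i_{\nu'})=b_{\nu'}-b_\nu.
\]
By~\eqref{eq:dart}, its sections with the planes $u=\mathrm{const}$
are translates of the quadrilateral $Q$ with the corners $(\pm1,0)$
and $(2j_\nu+2j_{\nu'},\pm1)$.  So the two models agree on the
direction and on the section of the tube, face by face.

They also agree on the tilts if we use $r=i_\nu-j_\nu$ at each
node~$\nu$.  Indeed, with this choice $\lambda_f$ and $\mu_f$ indicate
whether
\[
  \Bigl(j_\nu+j_{\nu'}+\frac{\eta-1}2\Bigr)
  -\Bigl(i_\nu+i_{\nu'}+\frac{\eps-1}2\Bigr)
\]
is congruent to~0 or to~1 modulo~5, and this expression is symmetric
in $\nu$ and~$\nu'$.  The linear form $m_f(t)=n_f(t)\circ S_\nu^{-1}$
vanishes on $b_{\nu'}-b_\nu$, and on the plane $u=0$ it equals
\[
  \frac{x}{2j_\nu+2j_{\nu'}-\eta}-\eps z+t(\eps\lambda_f+\eta\mu_f)\,\eps z.
\]
Hence $m_f(t)$ is the same for both nodes of~$f$.

A \emph{$\kappa$-drawing} assigns to every node $\nu$ a point
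$P_\nu\in\R^3$ and a rotation $R_\nu\in\SO$ such that
\begin{itemize}
\item $|P_\nu-R_\nu b_\nu|<\kappa$ for every node $\nu$;
\item $\|R_\nu-R_{\nu'}\|<\kappa$ whenever a tube joins $\nu$
  and~$\nu'$;
\item the segments $P_\nu P_{\nu'}$ of any two tubes without a common
  node are disjoint.
\end{itemize}

\begin{lemma}\label{lem:embedded}
  There is an absolute constant $\kappa_0>0$ such that the following
  holds for every $\kappa_0$-drawing and all sufficiently small
  $\delta>0$.  Place each vertex $v$ of each node $\nu$ at a point
  $P_\nu+\delta w_v$ with $|R_\nu^{-1}w_v-w_v^0|<\kappa_0$.  If the
  six vertices of every face are coplanar, then the result is a
  polyhedron that realizes $\Map(K)$.
\end{lemma}

\begin{proof}
  All constants in this proof are absolute.  At a node $\nu$ we use
  the local coordinates $\xi\mapsto R_\nu^{-1}(\xi-P_\nu)/\delta$.
  The \emph{depth} of a point is its local coordinate $\pm u$, with
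  the sign chosen such that the depth increases along the tubes of the
  model.  If a tube joins $\nu$ and $\nu'$, then
  \begin{equation}\label{eq:direction}
    R_\nu^{-1}(P_{\nu'}-P_\nu)=b_{\nu'}-b_\nu+O(\kappa_0).
  \end{equation}
  The convex hull of the vertices of a tube lies within distance
  $O(\delta)$ of its segment.  So for small $\delta$, tubes without a
  common node are disjoint.  By~\eqref{eq:direction}, the angles
  between the segments at a node are bounded from below if $\kappa_0$
  is small.  Hence there is a constant $\rho\ge3$ such that two tubes
  with a common node can meet only at depth less than~$\rho$.  We cut
  each face at depth~$\rho$ at both of its nodes.  This yields two
  pentagonal end pieces and a quadrilateral middle piece.

  In local coordinates, the vertices of the end pieces at $\nu$ are
  within $O(\kappa_0+\delta)$ of the vertices of the model, truncated
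  at depth~$\rho$.  For the points where long edges are cut, this
  follows from~\eqref{eq:direction}.  After triangulating its
  pentagons, the truncated model is a finite embedded simplicial
  complex, by Lemma~\ref{lem:junction}.  Such a complex stays embedded
  when its vertices are moved slightly.  There are only 50 models.  So
  for small $\kappa_0$ and $\delta$, the end pieces at $\nu$ intersect
  exactly as in the model.  For the same reason they are strictly
  convex, and neighbors are not coplanar.

  Next consider the middle pieces of one tube, in the local
  coordinates of one of its nodes.  Project along the segment of the
  tube onto the plane $u=0$.  At each end of the tube, the endpoints
  of the four long edges project to within $O(\kappa_0)$ of the
  corresponding corners of a translate of~$Q$.  By interpolation,
  every plane $u=\mathrm{const}$ that meets a middle piece cuts the
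  lines of the long edges within $O(\kappa_0+\delta)$ of the corners
  of a translate of~$Q$.  These four points thus form a simple
  quadrilateral.  Hence the long edges are disjoint, and the middle
  pieces meet only along them.

  In particular, each face is a simple planar hexagon.  All its angles
  are angles of end pieces, so it is strictly convex.  We have now
  considered all pairs of faces.
\end{proof}

Suppose that a finite group $G\le\SO$ is also given as a subgroup of
$\Lambda/N$.  Then $G$ acts on $\Map(K)$ by left multiplication on the
first factor.  This action preserves all labels, and hence all local
names and models.  In particular, it is free on the nodes.  We call a
drawing \emph{equivariant} if $P_{\gamma\nu}=\gamma P_\nu$ and
$R_{\gamma\nu}=\gamma R_\nu$ for all $\gamma\in G$.

\begin{lemma}\label{lem:planar}
  There is an absolute constant $\kappa>0$ such that, for every
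  equivariant $\kappa$-drawing and all sufficiently small $\delta>0$,
  the map $\Map(K)$ is realized by a $G$-invariant polyhedron in which
  the vertices of each node $\nu$ lie within $O(\delta)$ of~$P_\nu$.
\end{lemma}

\begin{proof}
  Fix $t>0$ so small that Lemma~\ref{lem:stable} applies to all 50
  models and that $|S_\nu W_v(n(t))-w^0_v|<\kappa_0/2$ for all their
  vertices.

  Let $f$ be a face with nodes $\nu$ and $\nu'$ of kinds 1 and~2, and
  put $q_f=P_{\nu'}-P_\nu$.  Let $\ell_f$ be the orthogonal projection
  of $m_f(t)\circ R_\nu^{-1}$ onto the space of linear forms that
  vanish on~$q_f$.  By~\eqref{eq:direction}, both $\ell_f\circ R_\nu$
  and $\ell_f\circ R_{\nu'}$ are within $O(\kappa)$ of~$m_f(t)$.  We
  introduce one real unknown $\zeta_f$ per face and put
  $\ell_f^\zeta=\ell_f+\zeta_f\langle q_f,\cdot\,\rangle$.

  If $\kappa\le\kappa_0$ is small enough, then for $\zeta$ near~0 and
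  for every vertex $v$ of every node~$\nu$, the vector
  \[
    w_v(\zeta)=R_\nu S_\nu\,
    W_v\bigl((\ell_f^\zeta\circ R_\nu S_\nu)_{f\in\nu}\bigr)
  \]
  is defined and satisfies $|R_\nu^{-1}w_v(\zeta)-w_v^0|<\kappa_0$.
  By Lemma~\ref{lem:stable}, the number
  $h_{f,\nu}(\zeta)=\ell_f^\zeta(w_v(\zeta))$ is the same for the
  three vertices of $f$ in~$\nu$.  Place $v$ at $P_\nu+\delta
  w_v(\zeta)$.  Then $\ell_f^\zeta$ takes the same value on all six
  vertices of $f$ if and only if
  \[
    |q_f|^2\,\zeta_f
    +\delta\bigl(h_{f,\nu'}(\zeta)-h_{f,\nu}(\zeta)\bigr)=0.
  \]
  For $\delta=0$, this system has the solution $\zeta=0$ and an
  invertible diagonal Jacobian.  By the implicit function theorem, it
  has a unique solution near~0 for every small~$\delta$.  The system
  is invariant under~$G$, and hence so is this solution.  Now
  Lemma~\ref{lem:embedded} yields the polyhedron.
\end{proof}

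\subsection{Slowly Turning Frames}

An equivariant drawing needs rotations $R_\nu$ that change little
along each tube, but run through a whole coset of $G$ on each orbit of
nodes.  We obtain them by passing to finite covers that admit strongly
contracting maps, an idea familiar from the work of Gromov and
Lawson~\cite{GL80}.

\begin{lemma}\label{lem:slow}
  Let $G\le\SO$ be finite, and let $\kappa'>0$.  There are arbitrarily
  large admissible groups $K=\Delta/N$ with an embedding of $G$ into
  $\Lambda/N$ and a map $R\colon K\to\SO$ such that
  \[
    R(\gamma g)=\gamma R(g)\quad\text{and}\quad
    \|R(gs_a)-R(g)\|<\kappa'
  \]
  for all $\gamma\in G$, $g\in K$, and $a\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
  Let $\Theta_0$ be the graph with one vertex and two loops of
  length~1.  The surface $\Lambda\backslash\HH$ has genus~6, so it
  contains two disjoint simple closed curves with connected
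  complement.  We map collars of these curves onto the two loops and
  everything else to the vertex.  This gives a Lipschitz map
  $\Lambda\backslash\HH\to\Theta_0$ that is surjective on fundamental
  groups.

  Let $n$ be a large integer.  Free groups are residually finite, so
  $\Theta_0$ has a finite connected cover $\Theta$ of girth greater
  than~$10n$.  Choose edges $e_1$ and $e_2$ of $\Theta$ over the two
  loops whose midpoints have distance greater than~$2n$.  The balls of
  radius~$n$ around these midpoints are disjoint trees, each split in
  two by its center.  We wrap each ball once around the corresponding
  loop, in proportion to the signed distance from the center, and send
  the rest of $\Theta$ to the vertex.  This map $\Theta\to\Theta_0$
  has Lipschitz constant $1/(2n)$.  It is homotopic to the map that
  collapses everything outside $e_1$ and~$e_2$.  Each of these edges
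  lies on a cycle that covers its own loop, so their removal leaves
  $\Theta$ connected.  Hence the map is surjective on fundamental
  groups.

  Let $\Lambda_1\le\Lambda$ be the preimage of the subgroup
  $\pi_1(\Theta)\le\pi_1(\Theta_0)$.  We lift the first map to
  $\Theta$ and compose it with the second.  The result is a map
  $\Lambda_1\backslash\HH\to\Theta_0$ that has Lipschitz constant
  $O(1/n)$ and is surjective on fundamental groups.  Let $\Lambda_2$
  be the intersection of all conjugates of $\Lambda_1$
  in~$\hat\Delta$; it has finite index.

  Choose a nonabelian simple alternating group $U$ that contains $G$
  and satisfies $|U|>[\Lambda_1:\Lambda_2]$.  Since $U$ is generated
  by two elements, there is a connected regular cover $\Theta_U$ of
  $\Theta_0$ with deck group~$U$.  Our map lifts to a map
  $\HH\to\Theta_U$ that is equivariant with respect to a surjection
  $\chi\colon\Lambda_1\to U$.  The group $G$ acts freely
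  on~$\Theta_U$.  So we can map the vertices of $\Theta_U$
  equivariantly to $\SO$, send one edge of each orbit to a shortest
  geodesic, and extend equivariantly.  The composition
  $\Phi\colon\HH\to\SO$ has Lipschitz constant $O(1/n)$, independently
  of~$U$.  It satisfies $\Phi(g\xi)=\chi(g)\Phi(\xi)$ for all
  $g\in\chi^{-1}(G)$.

  The subgroup $\chi(\Lambda_2)$ is normal in $U$ and has index less
  than~$|U|$.  So it equals~$U$.  Let $N$ be the intersection of the
  finitely many conjugates of $\Lambda_2\cap\ker\chi$ in~$\hat\Delta$.
  Then $K=\Delta/N$ is admissible, and $|K|\ge|U|$ is as large as we
  wish.  The conjugates are normal subgroups of $\Lambda_2$ with the
  nonabelian simple quotient~$U$.  By Goursat's lemma, $\Lambda_2/N$
  is the direct product of these quotients, and $\chi$ is the
  projection onto one factor.  We embed $G$ into this factor.
  Finally, fix $o\in\HH$ and put $R(gN)=\Phi(go)$.  This is well
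  defined and equivariant.  The distance between $go$ and $gs_ao$ does
  not depend on~$g$, so $\|R(gs_a)-R(g)\|=O(1/n)$.
\end{proof}

We are now ready to prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\kappa$ from Lemma~\ref{lem:planar}, and apply
  Lemma~\ref{lem:slow} with $\kappa'=\kappa/10$.  Choose a face
  $(g_\nu,g'_\nu)$ in every node~$\nu$ in a $G$-equivariant way, and
  put $R_\nu=R(g_\nu)$.  Every element of $\langle s_0,s_a\rangle$ is
  a product of at most five generators.  So $\|R_\nu-R_{\nu'}\|<\kappa$
  whenever $\nu$ and $\nu'$ share a face.  For one node $\nu$ in each
  orbit, choose a point $P_\nu$ within distance less than $\kappa$ of
  $R_\nu b_\nu$, and extend equivariantly.  We choose these points
  generically, in the sense that none of the finitely many nonzero
  polynomials considered below vanishes.

  Consider two tubes without a common node, with endpoints $P,P'$ of
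  kind~1 and $Z,Z'$ of kind~2.  We claim that $\det(P'-P,Z'-Z,Z-P)$ is
  a nonzero polynomial in the chosen points.  Points of different
  kinds are chosen independently, and $P'-P$ ranges over a space of
  dimension at least~2.  If $Z$ and $Z'$ belong to different orbits,
  the claim follows at once.  Otherwise $Z'=\gamma Z$ for a rotation
  $\gamma\ne1$.  Then we take $P'-P$ not parallel to the axis
  of~$\gamma$, and $Z'-Z$ outside the plane spanned by $P'-P$ and this
  axis.  Moving $Z$ along the axis keeps $Z'-Z$ fixed and changes the
  determinant.  This proves the claim.  So the two segments are skew,
  and we have an equivariant $\kappa$-drawing.  By
  Lemma~\ref{lem:planar}, $\Map(K)$ is realized by a $G$-invariant
  polyhedron for every small~$\delta$.

  It remains to exclude further symmetries.  For small $\delta$, the
  vertices form well-separated clusters around the points~$P_\nu$.  A
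  symmetry $\phi$ of the polyhedron permutes the clusters, and thus
  induces a permutation $\pi$ of the nodes.  This permutation
  preserves the distances $|P_\nu-P_{\nu'}|$ up to $O(\delta)$, and
  hence exactly if $\delta$ is small.  By genericity, it preserves the
  squared distances as polynomials in the chosen points.  For nodes in
  different orbits, the polynomial
  \[
    |\gamma P-\gamma'P'|^2=|P|^2+|P'|^2-2\langle P,\gamma^{-1}\gamma'P'\rangle
  \]
  determines the unordered pair of nodes up to the action of~$G$.
  There are at least three orbits.  It follows that $\pi$ preserves
  each orbit and that, writing $\pi(\nu)=\gamma_\nu\nu$, we have
  $\gamma_\nu=\gamma_{\nu'}$ for nodes in different orbits.  So all
  $\gamma_\nu$ equal one element $\gamma\in G$.  The isometry
  $\gamma^{-1}\phi$ fixes the centroid of every cluster.  For small
  $\delta$ these centroids affinely span~$\R^3$, and so $\phi=\gamma$.

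  By Proposition~\ref{prop:regular}, the map $\Map(K)$ is regular of
  type $\{6,4\}$, and its genus grows with~$|K|$.
\end{proof}

\begin{corollary}
  For each of the tetrahedral, octahedral, and icosahedral rotation
  groups, there are infinitely many regular Leonardo polyhedra with
  this symmetry group.
\end{corollary}

If $G$ is trivial, we can take all $R_\nu$ to be the identity and do
not need Lemma~\ref{lem:slow}.  Hence $\Map(K)$ is realizable for
\emph{every} admissible group~$K$.  The smallest of these maps, for
$K=\Delta/\Lambda$, has 2500 faces and genus~626.

\section{Reflection Groups}
\label{sec:reflection}

Theorem~\ref{thm:main} does not extend to the full Platonic groups.

\begin{proposition}\label{prop:reflection}
  If a regular Leonardo polyhedron has the full symmetry group of a
  Platonic solid, then it realizes one of the maps $\{4,6\,|\,3\}$,
  $\{6,4\,|\,3\}$, $\{4,8\,|\,3\}$, and $\{8,4\,|\,3\}$.  The full
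  icosahedral group does not occur.
\end{proposition}

A reflection of a closed connected surface is \emph{dissecting} if its
fixed set separates the surface.  We use the following theorem of
Davis~\cite{Dav83}; see also \cite[Section~3]{AKLM07}.  Let $W$ be a
finite group of isometries of the surface that is generated by
dissecting reflections.  The fixed sets of its dissecting reflections
cut the surface into \emph{chambers}.  Then $W$ acts simply
transitively on the chambers, and the reflections in the walls of one
chamber are Coxeter generators of~$W$.  Every dissecting reflection in
$W$ is conjugate to one of them.

\begin{proof}[Proof of Proposition~\ref{prop:reflection}]
  Let the map have type $\{p,q\}$, where $1/p+1/q<1/2$.  We give the
  surface the hyperbolic metric in which the flags are congruent
  triangles.  The automorphism group $\Gamma$ is generated by the
  reflections $\rho_0,\rho_1,\rho_2$ in the sides of one flag.  Here
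  $\rho_0\rho_1$, $\rho_1\rho_2$, and $\rho_0\rho_2$ have orders $p$,
  $q$, and~2.  Let $J$ be the set of indices $i$ for which $\rho_i$ is
  dissecting.  Let $W$ be generated by all dissecting reflections
  in~$\Gamma$, and let $H=\langle\rho_i: i\notin J\rangle$.  The walls
  consist of the sides of flags whose type is in~$J$.  So the chamber
  of our flag is its orbit under~$H$.  Hence $\Gamma=W\rtimes H$, and
  the Coxeter generators of $W$ are the elements $h\rho_ih^{-1}$ with
  $h\in H$ and $i\in J$.

  A plane reflection that preserves the polyhedron is dissecting.  A
  full Platonic group is generated by three plane reflections, one of
  which commutes with neither of the other two.  So it lies in one
  irreducible factor of~$W$.  It is not contained in a dihedral group,
  so this factor has rank at least~3.  Its diagram is a tree and
  therefore has vertices of different degrees.  The group $H$ acts on
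  the diagram of $W$ with at most $|J|$ orbits.  Thus $|J|\ge2$.

  If $|J|=3$, then $\Gamma=W$ is the Coxeter group $[p,q]$, which is
  infinite.  So $H$ has order~2.  If $H=\langle\rho_0\rangle$, then
  $p$ is even, and $W$ is the Coxeter group on $\rho_1$,
  $\rho_0\rho_1\rho_0$, and $\rho_2$ with the labels $p/2$, $q$,
  and~$q$.  This group is infinite because $2/p+2/q<1$.  The case
  $H=\langle\rho_2\rangle$ is symmetric.

  Hence $H=\langle\rho_1\rangle$, and both $p$ and $q$ are even.  The
  Coxeter generators are $\rho_0,\rho_0',\rho_2,\rho_2'$, where the
  prime denotes conjugation by~$\rho_1$.  In this cyclic order,
  consecutive generators have the labels $p/2$, $m$, $q/2$, $m$ for
  some~$m$, and opposite generators commute.  The diagram has no cycle
  and has a component with at least three vertices.  So it is a path
  with labels $m,d,m\ge3$, where $\{p,q\}$ is $\{4,2d\}$ or
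  $\{2d,4\}$.  The only finite Coxeter groups of this form are those
  of type $A_4$ and~$F_4$, with $m=3$ and $d\in\{3,4\}$.  This
  determines $\Gamma$ together with its generators, and yields the
  four maps of Coxeter~\cite{Cox37}.  Finally, $W$ is isomorphic to
  $S_5$ or has order~1152.  In neither case does it contain the full
  icosahedral group $A_5\times\Z_2$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that there are infinitely many regular Leonardo
polyhedra for each Platonic rotation group, and only four for the full
groups together.  Our constant $\kappa$ comes from continuity
arguments, and we have not estimated the genus of the symmetric
examples.  It is presumably far from optimal.

\begin{question}
  What is the smallest genus of a regular Leonardo polyhedron with
  icosahedral rotation symmetry?
\end{question}

Our construction uses that the maps split into junctions of bounded
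size, each with fewer equations than face planes.  We do not know how
to replace this for other types.

\begin{question}
  For which types $\{p,q\}$ are there infinitely many combinatorially
  regular polyhedra of genus at least two?  In particular, are there
  infinitely many with triangular faces?
\end{question}

\end{document}
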